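# Stratified Picard–Lefschetz theory via double coverings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Vassiliev's stabilization theorem, which reduces the local variation operator of a Morse function on a stratified complex variety to that of a transversal slice. Adding one dimension to the slice replaces the Milnor fibre by a double branched covering of the previous Milnor tube. The variation in this covering is read off from the change of sign of a square root. One calculation serves for both ordinary and intersection homology.

## Introduction

Let a holomorphic function $f$ have a Morse critical point on a stratum of a complex analytic variety $A$. The monodromy of its level sets around the critical value is governed by a local variation operator. For smooth $A$ this operator is given by the Picard–Lefschetz formula. For singular $A$, Vassiliev's stabilization theorem [V95, Theorems 1–10] expresses it, and the groups between which it acts, through a slice transversal to the stratum. See [V97], [V02] for extensions and applications.

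The proof in [V95] projects a level set onto a disc with two critical values. For ordinary homology it uses a spectral sequence, split by an involution, with a supplement for coefficients in which 2 is not invertible. Intersection homology receives a second argument, based on regularized cycles, duality and a dimension count.

Here we first deform the level sets to the form
$$t^2=\lambda-f(x),$$
where $x$ runs over a Milnor tube of the preceding slice. All the required cycles are then lifts of chains from this fixed tube. To carry such a cycle around the circle of values $\lambda$, one leaves $x$ in place and continues the square root. The resulting formula also splits the exact sequence which computes the relative homology. This gives Proposition 1 of §4, valid in both homology theories, and the whole stabilization theorem follows from it. We need no spectral sequence, duality theorem or dimension count. In particular, the intersection homology statements hold over any principal ideal domain.

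Several ingredients are borrowed.

- The induction over slices, the projection to the $t$-plane and the shapes of the cycles are from [V95].
- For smooth $A$, the description of suspensions by branched coverings is classical [Kauffman], [Neumann], [KN].
- The factorization of the variation through the Morse group, and the identification of that group with the image of the variation in intersection homology, go back to [GM, Part II, Chapter 6].
- Lemma 2 is Milnor's flow argument [Milnor, §5], and Lemma 3 uses the standard deformation to the normal cone.

The closest general result is the extension of the Sebastiani–Thom theorem [ST] to constructible sheaves [Massey], [Schürmann]. On a product space it gives the Morse group and its monodromy. To deduce the stabilization theorem from it one would still have to reduce to a product and to treat the relative groups and the pairings. We use neither that theorem nor the product theorem for Morse data from [GM].

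**On the notation.** We write $\bar H_*(Y)=H_*(Y,\partial Y)$, and $J:H_*(Y)\to\bar H_*(Y)$ is the natural map. Unless stated otherwise, $H$ is either of two unreduced theories:

- ordinary homology with any coefficient group;
- middle intersection homology $IH$ over a principal ideal domain, with $A$ of pure dimension.

For $IH$ we use singular intersection chains [King], [Friedman]. All our spaces are partitioned by the strata of $A$, and all maps and homotopies respect these partitions. Thus homotopy invariance, excision and the Künneth formula for a product with a cube apply in both theories. In a chain swept out over a path or a disc, the orientation of the base comes first. The intersection index is $\langle\ ,\ \rangle$.

## 1 The problem and the standard tools

Let $A\subset\mathbf C^n$ carry an analytic Whitney stratification. Let $\sigma\ni0$ be a stratum of dimension $k$, and let $\dim A=d+k+1$ with $d\ge0$. Let $f$ be holomorphic near $0$, with $f(0)=0$ and $df(0)\ne0$. We assume that $0$ is a *Morse point*. This means that $f|_\sigma$ has a nondegenerate critical point there, and that $df(0)$ does not vanish on any limit at $0$ of tangent spaces to another stratum.

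We use the following published facts.

**(A)** *Thom's first isotopy lemma* [GM, Part I, §§1.4–1.5]. A proper smooth map from a Whitney stratified set to a manifold, submersive on every stratum, is a locally trivial stratified fibration. Also, a small ball about a point cuts out a cone, and near this point the set is the product of its stratum and a transversal slice.

**(B)** *Stratified vector fields* ([Verdier, §4] and [Teissier]; see [CSS, §1]). On a complex analytic Whitney stratified set, a vector tangent to a stratum extends locally to a rugose stratified vector field. Such fields are continuous, can be glued by partitions of unity, and have continuous local flows preserving the strata.

**(C)** *Vanishing of intersection homology* ([GM, Part II, Chapter 6]; for general coefficients, [Friedman] and [KS, Theorem 10.3.8]). Let $Y$ be cut out of an analytic set of pure dimension $q$ by a closed ball with boundary transversal to the strata. Then $IH_i(Y)=0$ for $i>q$ and $I\bar H_i(Y)=0$ for $i<q$. If $Y$ is a small conical neighbourhood of a point and $q\geq1$, both groups also vanish for $i=q$.

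Let $B$ be a closed ball of small radius $\varepsilon$ about $0$, and let $0<\delta\ll\varepsilon$. Put
$$F^\lambda=A\cap B\cap f^{-1}(\lambda),\qquad F=F^\delta,\qquad E=\bigcup_{|\lambda|\le\delta}F^\lambda .$$
The sets $F^\lambda$ form a fibre bundle over the punctured disc. Their boundaries $\partial F^\lambda=F^\lambda\cap\partial B$ form a trivial bundle $\partial^hE$ over the whole disc. The boundary $\partial E$ of the *tube* $E$ is the union of $\partial^hE$ and the fibres over $|\lambda|=\delta$. As usual, these data do not depend, up to isomorphism, on the small radii or on the local coordinates in which $B$ is round.

Move a relative cycle $\gamma$ of $(F,\partial F)$ through relative cycles $\gamma_\theta$ in the fibres over $\delta e^{i\theta}$, $0\le\theta\le2\pi$. Require that the boundaries $\partial\gamma_\theta$ extend to a continuous family of cycles in $\partial F^\lambda$, $|\lambda|\le\delta$. The *variation* is
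$$\operatorname{Var}:\bar H_j(F)\to H_j(F),\qquad \operatorname{Var}\gamma=\gamma_{2\pi}-\gamma_0 .$$

The two families, over the circle and over the disc, together sweep out a chain $v\gamma$ in $\partial E$ with boundary $\gamma_{2\pi}-\gamma_0$. Since $F\cup\partial^hE$ deformation retracts to $F$, excision and the Künneth formula give
$$H_{j+1}(\partial E,F)\simeq H_{j+1}(\partial E,F\cup\partial^hE)\simeq\bar H_j(F),$$
and $v\gamma$ corresponds to $\gamma$. In particular, any family $\gamma_\theta$ as above may be used to compute the variation.

Put $\Phi_j=H_{j+1}(E,F)$; this is the *Morse group*. The triple $(E,\partial E,F)$ and the pair $(E,F)$ give exact sequences
$$\cdots\to\bar H_{j+2}(E)\xrightarrow{b}\bar H_j(F)\xrightarrow{v}\Phi_j\xrightarrow{e}\bar H_{j+1}(E)\to\cdots,\tag{1}$$
$$\cdots\to H_{j+1}(E)\to\Phi_j\xrightarrow{\partial}H_j(F)\to H_j(E)\to\cdots,\tag{2}$$
and $\operatorname{Var}=\partial v$.

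## 2 Main results

### 2.1 The flag of slices

Put $m=n-k$. Fix a flag $T_0\subset\dots\subset T_k=\mathbf C^n$ of complex submanifolds transversal to $\sigma$ at $0$, with $\dim T_l=m+l$. We assume that the critical point of each $f|_{\sigma\cap T_l}$ is nondegenerate, as it is for a generic flag. Put
$$A_l=A\cap T_l\cap B,\qquad F_l=A_l\cap f^{-1}(\delta).$$
Section 1 applies to each slice $A_l$. We call $l$ the *level*; it corresponds to the index $m+l$ in [V95].

Let $\mathcal H_*(l)$ be the reduced ordinary homology of $F_l$. Let $\bar{\mathcal H}_*(l)$ and $\mathcal L_*(l)$ be the ordinary groups $\bar H_*(F_l)$ and $\bar H_*(A_l)$, taken modulo the fundamental cycle. Put $I\mathcal H_*(l)=IH_*(F_l)$ and $I\bar{\mathcal H}_*(l)=I\bar H_*(F_l)$.

The operators $\Sigma$, $\Theta$, $\operatorname{stab}$ and $\infty$ below are defined by explicit cycles in §3.3. Each raises both the level and the degree by one.

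### 2.2 Formulae for ordinary homology

**Theorem 1** ([V95, Theorems 1–4 and 10]). *The following statements hold for any coefficient group, at all levels at which they make sense.*

*a) The map $\Sigma:\mathcal H_j(l)\to\mathcal H_{j+1}(l+1)$ is an isomorphism, and there is a canonical isomorphism*
$$(\Theta,\kappa):\ \mathcal H_j(l)\oplus\mathcal L_{j+1}(l)\to\bar{\mathcal H}_{j+1}(l+1)$$
*with $\operatorname{Var}\Theta=\Sigma$ and $\operatorname{Var}\kappa=0$. For $1\le l\le k$,*
$$\mathcal H_{i+l}(l)\simeq\mathcal H_i(0),\qquad \bar{\mathcal H}_{i+l}(l)\simeq\mathcal H_i(0)\oplus\mathcal L_{i-l+2}(0).$$

*b) There is an exact sequence*
$$0\to\mathcal H_j(l)/\operatorname{Im}\operatorname{Var}\xrightarrow{e}\mathcal L_{j+1}(l)\to\operatorname{Ker}\big(\operatorname{Var}|_{\bar{\mathcal H}_{j-1}(l)}\big)\to0 .$$

*c) $J\Sigma\alpha=-\Theta(2\alpha+\operatorname{Var}J\alpha)-\kappa e(\alpha)$.*

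*d) $\operatorname{stab}=\Theta\operatorname{Var}$, and hence $\operatorname{Var}\operatorname{stab}=\Sigma\operatorname{Var}$.*

*e) If 2 is invertible on the coefficients, then $\Theta$ can be replaced in a) by an operator $\Theta'$ which agrees with $\Theta$ on $\operatorname{Im}\operatorname{Var}$ and satisfies*
$$J\Sigma\alpha=-\Theta'(2\alpha+\operatorname{Var}J\alpha).$$

*f) If $\operatorname{Var}:\bar{\mathcal H}_*(l)\to\mathcal H_*(l)$ is an isomorphism for one $l$, it is so for all $l$, and all the maps $\operatorname{stab}$ are isomorphisms.*

**Remark.** In [V95], $\Theta$ and $\Theta'$ are written $\rightharpoonup$ and $\rightleftharpoons$. Proposition 3 there compares them on $\operatorname{Im}\operatorname{Var}$ with a minus sign. The sign must be plus, since both have variation $\Sigma$.

### 2.3 Formulae for intersection homology

Let $I_*$ be induced by the inclusion $F_l\subset F_{l+1}$. Let $I^*:I\bar{\mathcal H}_{j+2}(l+1)\to I\bar{\mathcal H}_j(l)$ be intersection with $F_l$, that is, restriction to a neighbourhood $(\text{disc})\times F_l$ followed by the Künneth isomorphism. Put $\infty^l=\infty\circ\operatorname{stab}^{l-1}$. Let $V:I\bar{\mathcal H}_d(0)\to I\mathcal H_d(0)$ be the variation of the transversal slice.

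**Theorem 2** ([V95, Theorems 5–9]). *Let $1\le l\le k$.*

*a) There are isomorphisms*
$$I\mathcal H_i(l)\simeq\begin{cases}I\mathcal H_i(0),&i<d,\\ \operatorname{Coker}V,&i=d,\\ \operatorname{Im}V,&i=d+l,\\0&\text{otherwise,}\end{cases}\qquad
I\bar{\mathcal H}_j(l)\simeq\begin{cases}I\bar{\mathcal H}_{j-2l}(0),&j>d+2l,\\ \operatorname{Ker}V,&j=d+2l,\\ I\bar{\mathcal H}_d(0)/\operatorname{Ker}V,&j=d+l,\\0&\text{otherwise.}\end{cases}$$
*The first two rows are realized by $I_*^l$ and $(I^*)^l$. The third is realized by $V\alpha\mapsto\infty^l\alpha$ and by $\operatorname{stab}^l$.*

*b) $\operatorname{Var}\operatorname{stab}^l=\infty^l$.*

*c) For $\alpha,\beta\in I\bar{\mathcal H}_d(0)$,*
$$\langle\operatorname{stab}^l\alpha,\infty^l\beta\rangle=(-1)^{ld+l(l-1)/2}\langle\alpha,V\beta\rangle .$$
*Also $\langle\zeta,I_*^l\eta\rangle=\langle(I^*)^l\zeta,\eta\rangle$ for $\eta\in I\mathcal H_i(0)$ and $\zeta\in I\bar{\mathcal H}_{2d+2l-i}(l)$.*

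*d) For $\alpha\in I\bar{\mathcal H}_d(0)$, the class $J\infty^l\alpha$ equals $-\operatorname{stab}^l(2\alpha+JV\alpha)$ if $l$ is odd, and $\operatorname{stab}^l(JV\alpha)$ if $l$ is even.*

*e) The natural maps $\rho$ from intersection homology to ordinary homology commute with $\operatorname{Var}$ and $\operatorname{stab}$. Starting from any level, $\rho\,\infty^l=\Sigma^l\operatorname{Var}\rho$.*

## 3 The double covering and its cycles

### 3.1 Coordinates and tubes

By transversality there are coordinates $(w_1,\dots,w_m,z_1,\dots,z_k)$ in which $\sigma=\{w=0\}$ and $T_l=\{z_{l+1}=\dots=z_k=0\}$. Apply the Morse lemma with parameters to $f|_\sigma$, successively in $z_1,\dots,z_k$. This triangular change preserves the flag and gives $f|_\sigma=\sum z_j^2$. The function $f-\sum z_j^2$ vanishes on $\sigma$ and has nonzero differential, so we may take it as $w_1$. Thus
$$f=w_1+z_1^2+\dots+z_k^2 .$$
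We take $B$ round in these coordinates.

**Lemma 1.** *Let $p=(w,z)\ne0$ be a point of a stratum $\tau$, sufficiently close to $0$.*

*a) If $\tau\ne\sigma$, the map $(dw_1,dz):T_p\tau\to\mathbf C^{1+k}$ is onto.*

*b) There is $\xi\in T_p\tau$ with $dw_1(\xi)=2w_1$, $dz(\xi)=z$ and $d|p|^2(\xi)>0$. In particular $df(\xi)=2f(p)$, and $\xi$ is tangent to every $T_l$ containing $p$.*

*Proof.* On $\sigma$ take $\xi=(0,z)$. For $\tau\ne\sigma$ it suffices, by compactness, to consider a sequence $p\to0$ in $\tau$ along which $T_p\tau\to P$ and $w/|w|\to\nu$.

Whitney's condition (a) gives $P\supset0\times\mathbf C^k$. The Morse condition says that $dw_1=df(0)$ is nonzero on $P$. So $(dw_1,dz)$ maps $P$ onto $\mathbf C^{1+k}$, and for late terms of the sequence its restrictions to $T_p\tau$ have uniformly bounded right inverses. This proves a).

Whitney's condition (b), applied to the secants from $(0,z)$ to $p$, gives $(\nu,0)\in P$. Hence the vector $(2w,z)$ is within $o(|p|)$ of $T_p\tau$. Project it to $T_p\tau$ and correct the $(w_1,z)$-components by the right inverse. We get $\xi=(2w,z)+o(|p|)$ with the required components, and $d|p|^2(\xi)\ge2|p|^2-o(|p|^2)>0$. □

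**Lemma 2.** *Let $0<\eta'<\eta\le2\delta$. There is a stratified isotopy of embeddings $A_l\to A_l$, fixed on $\{|f|\le\eta'\}$, from the identity to a homeomorphism onto the tube $A_l\cap\{|f|\le\eta\}$. This homeomorphism takes $\partial A_l$ to the boundary of the tube.*

*Proof.* By Lemma 1b and (B), near the compact set $A_l\cap\{|f|\ge\eta'\}$ there is a stratified flow along which both $|f|$ and $|p|$ have positive derivative. This set is therefore a disjoint union of trajectory arcs, possibly single points, running from $|f|=\eta'$ to $\partial B$. The tube meets each arc in an initial subarc. The durations of the arc and of the subarc depend continuously on the starting point, and they coincide for short arcs. Shrink each arc linearly onto its subarc. □

### 3.2 The model for the next level

From now until the end of §4, fix $l<k$. The symbols $E,F,\Phi,v,e,b$ refer to level $l$. Put $\hat E=A_l\cap\{|f|\le2\delta\}$ and
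$$Z^\lambda=\{(x,t)\in\hat E\times\mathbf C:\ f(x)+t^2=\lambda\},\qquad |\lambda|\le\delta,\qquad Z=Z^\delta .$$
Let $\pi(x,t)=x$ and $\partial Z^\lambda=Z^\lambda\cap\pi^{-1}(\partial\hat E)$.

**Lemma 3.** *There is a stratified, orientation-preserving homeomorphism $(F_{l+1},\partial F_{l+1})\simeq(Z,\partial Z)$. It identifies the variation at level $l+1$ with that of the family $Z^\lambda$, and $F_l$ with the slice $t=0$.*

*Proof.* Write points of $T_{l+1}$ as $(x,t)$, with $x\in T_l$ and $t=z_{l+1}$. Then $f(x,t)=f(x)+t^2$. For $0\le u\le1$ put $L_u(x,t)=(x,ut)$ and
$$Y_u^\lambda=\{(x,t):\ L_u(x,t)\in A_{l+1},\ \ f(x)+t^2=\lambda\}.$$
The boundary of this set is given by $|L_u|=\varepsilon$. The family is proper over the parameters $(u,\lambda)$.

By Lemma 1a, $L_u$ is transversal to the strata $\tau\cap T_{l+1}$. Their preimages $\tau_u$ therefore form Whitney stratifications, both for each $u$ and in the total family. The function $f$ has no critical points on $\tau_u$ except the origin. Indeed, for $\tau\ne\sigma$ there is a tangent vector with $dw_1=1$ and $dz=0$, while on $\sigma$ the function is a sum of squares.

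At a point of $\partial Y_u^0$, take the vector $\xi$ of Lemma 1b at $L_u(x,t)$ and replace its last component $ut$ by $t$. The new vector is mapped to $\xi$ by $L_u$, so it is tangent to $\tau_u$ and increases $|L_u|^2$. The value of $df$ on it is $2f=0$. Hence $(f,|L_u|^2)$ is a submersion on $\tau_u$ along $\partial Y_u^0$. By compactness and Whitney's condition (a), the same holds along all $\partial Y_u^\lambda$ with $|\lambda|\le\delta$, if $\delta$ is small.

By (A), the pairs $(Y_u^\lambda,\partial Y_u^\lambda)$ form a bundle over $\{(u,\lambda):\lambda\ne0\}$, and the boundaries form a bundle over all $(u,\lambda)$. So the fibre over $\delta$ and its variation operator do not depend on $u$. The slice $t=0$ of this fibre is transversal to the strata and equals $F_l$ for every $u$.

For $u=1$ we have the fibres of level $l+1$. For $u=0$ we have
$$Y_0^\lambda=\{(x,t)\in A_l\times\mathbf C:\ f(x)+t^2=\lambda\},$$
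a double covering of $A_l$ which is unbranched over $\{|f|>\delta\}$. The isotopy of Lemma 2, with $\eta'=3\delta/2$ and $\eta=2\delta$, lifts to these coverings continuously in $\lambda$. It carries $Y_0^\lambda$ onto $Z^\lambda$. □

### 3.3 The cycles

Rescale $f$ and $t$ so that $\delta=1$. The projection
$$t:Z\to\Omega=\{t\in\mathbf C:\ |1-t^2|\le2\}$$
is the pull-back of $f:\hat E\to\{|y|\le2\}$ by $y=1-t^2$. Thus $\Omega$ is a topological disc, $Z$ is a fibre bundle over $\Omega\setminus\{\pm1\}$, and the boundaries of the fibres form a trivial bundle over all of $\Omega$. The fibre over $0$ is $F$.

The segment $[-i,i]$ cuts $\Omega$ into halves. Denote their preimages by $Z_\pm=\{\pm\operatorname{Re}t\ge0\}$. The involution $\iota(x,t)=(x,-t)$ exchanges them.

All square roots below are principal. The covering $\pi$ has two sections over $E$,
$$s_\pm(x)=\big(x,\pm\sqrt{1-f(x)}\big),$$
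which agree exactly on $F$. Their images are the parts of $Z$ over the two lobes of the figure eight $|1-t^2|\le1$.

Fix a radial transport in $\hat E$ over the annulus $1\le|y|\le2$. For a chain $\gamma$ in $F$, let $U_\pm\gamma$ be the lifts of $[1,2]\times\gamma$ to $Z$ given by $t=\pm i\sqrt{f(x)-1}$. They lie over the segments from $0$ to $\pm i$. For relative cycles $c$ of $(E,F)$ and $\gamma$ of $(F,\partial F)$, define
$$\Sigma c=s_-c-s_+c,\qquad \Theta c=s_+c+U_+\partial c,$$
$$\operatorname{stab}\gamma=U_-\gamma-U_+\gamma,\qquad \infty\gamma=\Sigma v\gamma .$$
These formulae induce maps
$$\Sigma:\Phi_j\to H_{j+1}(Z),\qquad \Theta:\Phi_j\to\bar H_{j+1}(Z),$$
$$\operatorname{stab}:\bar H_j(F)\to\bar H_{j+1}(Z),\qquad\infty:\bar H_j(F)\to H_{j+1}(Z).$$
Clearly $\iota\Sigma=-\Sigma$ and $\iota\operatorname{stab}=-\operatorname{stab}$.

Geometrically, $\Sigma c$ is the suspension of $\partial c$, and $\Theta c$ is a thimble running from the critical value $1$ to $\partial\Omega$. The cycle $\operatorname{stab}\gamma$ is swept out by $\gamma$ moving down the imaginary axis. The cycle $\infty\gamma$ is swept out by $\gamma$ moving along the figure eight, with its boundary capped off. These are the cycles of [V95, §3].

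Finally, restriction to the left lobe defines
$$\operatorname{res}:\bar H_*(Z)\to H_*\big(Z,\,Z\setminus s_-(E\setminus\partial E)\big)=\bar H_*(E).$$
By construction, $\operatorname{res}\Theta=0$ and $\operatorname{res}\iota\Theta=e$.

## 4 Homology of the double covering

Write $\operatorname{Var}'$ for the variation of the family $Z^\lambda$. It commutes with $\iota$, because $\iota$ acts on every $Z^\lambda$.

**Proposition 1.** *Statements i)–v) hold in both homology theories.*

*i) $\Sigma$ is injective, $\Sigma\Phi=\operatorname{Ker}\pi_*$, and $H_*(Z)=\Sigma\Phi\oplus s_+H_*(E)$, where $s_+$ is injective.*

*ii) $\operatorname{Var}'\Theta=\Sigma$ and $\operatorname{Im}\operatorname{Var}'=\Sigma\Phi$.*

*iii) $\bar H_*(Z)=\Theta\Phi\oplus\operatorname{Ker}\operatorname{Var}'$, and $\operatorname{res}:\operatorname{Ker}\operatorname{Var}'\to\bar H_*(E)$ is an isomorphism.*

*iv) $\operatorname{stab}=\Theta v$.*

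*v) $J\Sigma c=(1+\iota)\Theta c-\Theta(2c+vJ\partial c)$. The first term lies in $\operatorname{Ker}\operatorname{Var}'$, and $\operatorname{res}$ takes it to $e(c)$.*

*vi) In intersection homology, $\langle\operatorname{stab}\gamma,\Sigma c\rangle=(-1)^{\deg\gamma}\langle\gamma,\partial c\rangle$.*

*Proof.* i) The radial deformation retraction of $\hat E$ onto $E$ lifts to one of $Z$ onto $s_+E\cup s_-E$. This space consists of two copies of $E$ glued along $F$. By excision, $s_-$ identifies $\Phi_j$ with $H_{j+1}(Z,s_+E)$, and $\Sigma$ is a right inverse to the map $H_{j+1}(Z)\to H_{j+1}(Z,s_+E)$. So the exact sequence of this pair splits as stated. Finally, $\pi\Sigma=0$, while $\pi s_+$ is the homotopy equivalence $E\subset\hat E$.

ii) The chain $\hat c=c+[1,2]\times\partial c$ in $\hat E$ lies over $\{|y|\le1\}\cup[1,2]$, and its boundary lies over $y=2$. For $0\le\theta\le2\pi$ put
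$$t_\theta(y)=\begin{cases}e^{i\theta/2}\sqrt{1-ye^{-i\theta}},&|y|\le1,\\[2pt] i\sqrt{y-e^{i\theta}},&1\le y\le2 .\end{cases}$$
Both radicands have nonnegative real part, and both expressions have square $e^{i\theta}-y$. At $y=1$ they agree: both vanish if $\theta$ is $0$ or $2\pi$, and otherwise both have argument $(\pi+\theta)/4$. So $t_\theta(y)$ is continuous in $(\theta,y)$.

Let $c_\theta$ be the image of $\hat c$ under $x\mapsto(x,t_\theta(f(x)))$. It is a relative cycle in $Z^\lambda$ for $\lambda=e^{i\theta}$, and $c_0=\Theta c$. Its boundary is the lift of $\partial\hat c$ by $t=i\sqrt{2-\lambda}$, a formula which extends over the disc $|\lambda|\le1$. Hence this family computes the variation. Now $t_{2\pi}=-t_0$ on the unit disc, and $t_{2\pi}=t_0$ on $[1,2]$. Therefore
$$\operatorname{Var}'\Theta c=c_{2\pi}-c_0=s_-c-s_+c=\Sigma c .$$

Every variation cycle bounds in the total space of the family $Z^\lambda$, and $\pi$ is defined on that whole space. So $\operatorname{Im}\operatorname{Var}'\subset\operatorname{Ker}\pi_*=\Sigma\Phi$.

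iii) By i) and ii), $\Theta$ is injective and $\operatorname{Var}'$ maps $\Theta\Phi$ isomorphically onto $\operatorname{Im}\operatorname{Var}'$. This gives the direct sum.

Consider the triple $(Z,\,Z_+\cup\partial Z,\,\partial Z)$. Its first group is $H_*(Z_+,Z_+\cap\partial Z)$, by excision. The set $Z_+\cap\partial Z$ consists of the fibres over the right arc of $\partial\Omega$ and the boundaries of all fibres over the right half of $\Omega$. It deformation retracts to the fibre over $i$: first push those boundaries onto the arc, then contract the arc. Slide this fibre from $i$ to $0$ and retract $Z_+$ to $s_+E$. This identifies the first group with $H_*(E,F)$, and its map into $\bar H_*(Z)$ with $\Theta$.

The third group is $H_*(Z,Z_+\cup\partial Z)=H_*(Z_-,\partial Z_-)$, where $\partial Z_-$ includes the fibres over $[-i,i]$. The left half of $\Omega$ can be shrunk onto the left lobe while a neighbourhood of the critical value $-1$ stays fixed. So restriction identifies the third group with $\bar H_*(E)$.

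The exact sequence of the triple is therefore
$$\cdots\to\Phi_j\xrightarrow{\Theta}\bar H_{j+1}(Z)\xrightarrow{\operatorname{res}}\bar H_{j+1}(E)\to\Phi_{j-1}\xrightarrow{\Theta}\cdots .$$
Since $\Theta$ is injective, $\operatorname{res}$ is onto with kernel $\Theta\Phi$. Hence it is an isomorphism on the complement $\operatorname{Ker}\operatorname{Var}'$.

iv) Let $\gamma_\theta$ be the family defining $v\gamma$. Transport it radially over the points $y=re^{i\theta}$, $(r,\theta)\in[1,2]\times[0,2\pi]$, and lift it to $Z_+$ by $t=\sqrt{1-y}$. This root extends continuously to the rectangle, with value $-i\sqrt{r-1}$ at $\theta=0$ and $i\sqrt{r-1}$ at $\theta=2\pi$. The side $r=2$ and the boundaries of all the transported cycles lie in $\partial Z$. Modulo $\partial Z$, the boundary of the swept chain is thus
$$U_-\gamma_0-U_+\gamma_{2\pi}-s_+v\gamma=\operatorname{stab}\gamma-\Theta v\gamma .$$

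v) The definitions give the identity of chains $(\iota-1)\Theta c=\Sigma c+\operatorname{stab}\partial c$. Substituting iv) gives the formula. Moreover, $\operatorname{Var}'(1+\iota)\Theta=(1+\iota)\Sigma=0$ and $\operatorname{res}(1+\iota)\Theta=e$.

vi) Represent $c$ by a chain over $\{|y|\le\frac12\}\cup[\frac12,1]$ which is a product over the segment. Then $\operatorname{stab}\gamma$ and $\Sigma c$ meet only over $t=0$. In a local trivialization there, they are $(\text{imaginary axis, downwards})\times\gamma$ and $(\text{real axis, rightwards})\times\partial c$. The frame $(-i,1)$ is positive, and moving the second axis past $\gamma$ gives the sign $(-1)^{\deg\gamma}$. □

## 5 Proofs of the stabilization theorems

### 5.1 Proof of Theorem 1

By Lemma 2, $(E,\partial E)\simeq(A_l,\partial A_l)$ at every level. In particular $E$ is contractible. So $\partial$ identifies $\Phi_j$ with $\mathcal H_j(l)$ and $v$ with $\operatorname{Var}$. Also $\operatorname{Ker}\pi_*$ is the reduced homology of $Z$, which is $\mathcal H_*(l+1)$ by Lemma 3.

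The fundamental cycles satisfy $\operatorname{Var}'[Z]=0$, $\operatorname{res}[Z]=[E]$ and $b[E]=[F]$. Hence the sequence (1) and Proposition 1 remain valid when the relative groups are taken modulo these cycles. Let $\kappa$ be minus the inverse of $\operatorname{res}|_{\operatorname{Ker}\operatorname{Var}'}$; the sign is chosen to match [V95].

Parts i)–iii) of Proposition 1 are now the first sentence of a). By (A), $\bar H_*(A_l)$ is the local homology at $0$ of $(A\cap T_0)\times\mathbf C^l$, so
$$\mathcal L_j(l)\simeq\mathcal L_{j-2l}(0).\tag{3}$$
The rest of a) follows by iterating $\Sigma$ and applying (3) to $\mathcal L_{i+l}(l-1)$.

Statement b) is the sequence (1). Statements c) and d) are v) and iv).

For e), put $\Theta'=\frac12(1-\iota)\Theta$. Since $\iota\Sigma=-\Sigma$, we have $\operatorname{Var}\Theta'=\Sigma$, so the image of $\Theta'$ is also a complement to $\operatorname{Ker}\operatorname{Var}$. Since $\iota\operatorname{stab}=-\operatorname{stab}$, statement d) gives $\Theta'\operatorname{Var}=\Theta\operatorname{Var}$. Applying $\frac12(1-\iota)$ to v) gives the formula for $J\Sigma$.

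By b), the variation at level $l$ is an isomorphism if and only if $\mathcal L_*(l)=0$. By (3), this condition does not depend on $l$. When it holds, $\operatorname{stab}=\operatorname{Var}^{-1}\Sigma\operatorname{Var}$ is an isomorphism. This proves f). □

### 5.2 Proof of Theorem 2

At level $l$, the fibre $F$ has dimension $q=d+l$, and $E\simeq A_l$ is a cone of complex dimension $q+1$. Apply (C) to $E$ in the sequences (1) and (2). We find that $v$ maps onto $\Phi_j$ for $j\le q$, and that $\partial$ is injective on $\Phi_j$ for $j\ge q$. Now (C) for $F$ gives $\Phi_j=0$ for $j\ne q$. So $v$ is onto and $\partial$ is injective in all degrees, and the two sequences become
$$\Phi\simeq\operatorname{Im}\operatorname{Var},\qquad H_*(E)\simeq\operatorname{Coker}\operatorname{Var},\qquad b:\bar H_{*+2}(E)\simeq\operatorname{Ker}\operatorname{Var}.$$

Indicate the level by a subscript. Parts i)–iii) of Proposition 1 now give three isomorphisms, of degrees $1$, $0$ and $-2$:
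$$\begin{aligned}\Sigma&:\operatorname{Im}\operatorname{Var}_l\to\operatorname{Im}\operatorname{Var}_{l+1},\\ I_*&:\operatorname{Coker}\operatorname{Var}_l\to\operatorname{Coker}\operatorname{Var}_{l+1},\\ b\circ\operatorname{res}&:\operatorname{Ker}\operatorname{Var}_{l+1}\to\operatorname{Ker}\operatorname{Var}_l .\end{aligned}\tag{4}$$
The last map is $I^*$. Indeed, suppose a relative cycle equals $(\text{disc})\times\gamma$ near $t=0$. The boundary of its restriction to the left lobe is then $(\text{counterclockwise arc})\times\gamma$ near $F$, modulo $\partial^hE$. So $b\circ\operatorname{res}$ takes it to $\gamma$.

Parts ii) and iv) give $\operatorname{Var}\operatorname{stab}=\Sigma v=\infty$. With $\Phi$ identified with $\operatorname{Im}\operatorname{Var}$, iteration yields
$$\operatorname{Var}\operatorname{stab}^l=\infty^l=\Sigma^l\operatorname{Var}.\tag{5}$$
This proves b).

At level $0$, the cokernel, image and kernel of the variation lie in degrees $\le d$, $d$ and $\ge d$ respectively. By (4), at level $l$ they lie in degrees $\le d$, $d+l$ and $\ge d+2l$. For $l\ge1$ these ranges are disjoint. So $\operatorname{Var}_l$ is an isomorphism in degree $d+l$ and is zero in all other degrees. Together with (4) and (5), this is a).

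By vi), $\langle\operatorname{stab}\alpha,\operatorname{Var}\operatorname{stab}\beta\rangle=(-1)^{\deg\alpha}\langle\alpha,\operatorname{Var}\beta\rangle$. Apply this in degrees $d,\dots,d+l-1$ to get the first formula of c). The second follows from the definition of $I^*$, since $\langle(\text{disc})\times\gamma,\{0\}\times\eta\rangle=\langle\gamma,\eta\rangle$.

For d), put $c=v\gamma$ in v). By iv) and $\iota\operatorname{stab}=-\operatorname{stab}$, we get
$$J\infty\gamma=-\operatorname{stab}(2\gamma+J\operatorname{Var}\gamma).$$
In terms of the monodromy $M=1+J\operatorname{Var}$ of the relative groups, this says that $M\operatorname{stab}=-\operatorname{stab}M$. Hence
$$J\infty^l=(M-1)\operatorname{stab}^l=\operatorname{stab}^l\big((-1)^lM-1\big),$$
which is d).

Finally, $\operatorname{Var}$ and $\operatorname{stab}$ are defined by the same chains in both theories, so they commute with $\rho$. By (5) and Theorem 1d,
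$$\rho\,\infty^l=\operatorname{Var}\operatorname{stab}^l\rho=\Sigma^l\operatorname{Var}\rho .$$
This proves e). □
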